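\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof for Weighted Additive Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elkin, Gitlitz and Neiman proved that every weighted graph on $n$ vertices has a $+(6+\eps)W$ spanner with $O(n^{4/3}/\eps)$ edges, and that one can be found deterministically in polynomial time. Here the error allowed for a pair of vertices is $6+\eps$ times the largest edge weight on their shortest path. We give a short proof of this theorem that uses no outside results. Disjoint stars along a shortest path replace the amortized neighborhood lemma on which the earlier proof depends, and one bounded potential replaces its charging scheme. The size bound we obtain is $O(n^{4/3}/\eps^{1/3})$.

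As a separate application, we combine our main lemma with a known theorem on committee selection, and deduce that $+6W$ spanners with $O(n^{4/3})$ edges exist.
\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be an undirected graph with $n$ vertices and positive edge weights, and write $d_H$ for distances in a subgraph $H$. For each pair of distinct vertices $u,v$, fix a shortest path $P_{u,v}$, and let $W_{u,v}$ be the largest weight on it. We call $H$ a \emph{$+cW$ spanner} of $G$ if all such pairs satisfy
\[
d_H(u,v)\le d_G(u,v)+c\cdot W_{u,v}.
\]

For unweighted graphs, Baswana, Kavitha, Mehlhorn and Pettie \cite{BKMP10} constructed $+6$ spanners with $O(n^{4/3})$ edges, and the exponent cannot be lowered for any constant additive error \cite{AB17}. Knudsen \cite{Knu14} matched this bound with a greedy algorithm, which keeps $n^{1/3}$ edges at each vertex and then adds a shortest path for every pair whose error is too large.

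In the weighted case, Ahmed et al.\ \cite{ABSKS20} proposed keeping the \emph{lightest} edges at each vertex. Their main technical result is a neighborhood lemma: a shortest path that misses many edges of this initial subgraph has many neighbors in it. With $O(n^{4/3})$ edges they obtained error $8W_{\max}$, where $W_{\max}$ is the largest weight in $G$, and they asked whether $8$ can be replaced by $6$. Elkin, Gitlitz and Neiman \cite{EGN20} combined the neighborhood lemma with Knudsen's algorithm to obtain a $+(6+\eps)W$ spanner of size $O(n^{4/3}/\eps)$. Their method of counting ``set-off'' and ``improved'' pairs was later used for pairwise spanners \cite{ABHKS21} and for $(\alpha,\beta)$-spanners \cite{Tza26}. La and Le \cite{LL24}, adapting a construction of Woodruff \cite{Woo10}, obtained error $6W$. Their algorithm is randomized, loses a polylogarithmic factor in the size, and also depends on the neighborhood lemma.

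\paragraph{Our results.}
We give a simpler proof of the main theorem of \cite{EGN20}, including everything it needs from \cite{ABSKS20}. For $0<\eps\le1$, Theorem~\ref{thm:main} provides a deterministic polynomial time construction of a $+(6+\eps)W$ spanner of size $O(n^{4/3}/\eps^{1/3})$.\footnote{The bound $O(n^{4/3}/\eps)$ is meaningful only for bounded $\eps$, as a spanner of a connected graph has at least $n-1$ edges. For $\eps>1$ one uses the spanner for $\eps=1$. Our better dependence on $\eps$ comes only from balancing a parameter, which could also be done in \cite{EGN20}.}

The same lemmas, together with a theorem of Jiang, Munagala and Wang \cite{JMW20}, show that a $+6W$ spanner of size $O(n^{4/3})$ always exists (Theorem~\ref{thm:exact}). This answers the question of \cite{ABSKS20} without logarithmic factors, and to our knowledge it is new. It is an existence statement only, and the proof of Theorem~\ref{thm:main} does not use it or \cite{JMW20}.

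\paragraph{Overview of our construction and analysis.}
We keep the greedy rule of \cite{Knu14,EGN20}, and their idea of measuring progress on pairs of neighbors of the added path. The simplification is in the analysis, and it has three parts.

First, the neighborhood lemma is proved in \cite{ABSKS20} through three auxiliary lemmas. These classify the missing edges by comparing each with its predecessor and successor, orient the path according to the majority class, and bound how often a neighbor is counted. We also compare consecutive missing edges, but we attach a star to each \emph{piece} of the path between them, centered at the endpoint of the lighter one. Taking every third star gives disjoint stars, by one triangle inequality.

Second, \cite{EGN20} needs stars at the two endpoints of the path, and so proves that its first and last edges are missing. This takes consistent tie-breaking among shortest paths, a secondary sort by distance, and a minimality argument. We need none of these, because the first and last pieces already have stars.

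Third, we do not classify pairs or follow their histories. We sum the errors of all pairs, measured in units of the current $W$ and capped at $5$. For unit weights this is essentially Knudsen's potential. It carries over to weighted graphs because raising $W$ can only lower it.

\subsection{Organization}

Section~\ref{sec:prel} constructs the stars, and Section~\ref{sec:main} proves the main theorem. The $+6W$ spanner is in Section~\ref{sec:exact}.

\section{Preliminaries}\label{sec:prel}

We assume that $G$ is simple and connected; components can be treated separately. Distances in a subgraph may be infinite. The shortest paths $P_{u,v}$ may be chosen arbitrarily.

Fix an integer $t\ge1$. Each vertex $x$ selects its $t$ lightest edges, with ties broken arbitrarily, or all of its edges if it has fewer than $t$. Let $N(x)$ be the set of their other endpoints. The selected edges form the \emph{$t$-light initialization} $L$ of \cite{ABSKS20}, which has at most $nt$ edges. An edge is \emph{missing} if it is not in $L$.\footnote{To allow zero weights, add to $L$ a spanning forest of the zero-weight edges, and reroute the zero-weight edges of each $P_{u,v}$ through this forest. The length and $W_{u,v}$ do not change. Every missing edge on these paths then has positive weight, which is all that we use, and pairs with $W_{u,v}=0$ can be skipped.} By the choice of $N(x)$,
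\begin{equation}\label{eq:light}
\text{if a missing edge $e$ touches $x$, then $|N(x)|=t$ and $w(x,b)\le w(e)$ for all $b\in N(x)$.}
\end{equation}

Suppose that $P_{u,v}$ has $\ell\ge1$ missing edges $e_1,\dots,e_\ell$, listed from $u$ to $v$. Deleting them cuts the path into \emph{pieces} $Q_0,\dots,Q_\ell$, some of which may be single vertices. Each piece lies in $L$ and touches one or two of these edges. The \emph{center} $x_i$ of $Q_i$ is the endpoint in $Q_i$ of a lightest one among them.

\begin{lemma}\label{lem:stars}
For every $i$ we have $|N(x_i)|=t$, and $w(x_i,b)\le W_{u,v}$ for all $b\in N(x_i)$. The sets $N(x_0),N(x_3),N(x_6),\dots$ are pairwise disjoint.
\end{lemma}

\begin{proof}
By \eqref{eq:light}, $N(x_i)$ has $t$ vertices, and their edges to $x_i$ are no heavier than any of the deleted edges touching $Q_i$. This gives the first assertion. If $j\ge i+3$ and $b\in N(x_i)\cap N(x_j)$, it also gives
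\[
d_G(x_i,x_j)\le w(x_i,b)+w(b,x_j)\le w(e_{i+1})+w(e_j).
\]
This is impossible, since the subpath of $P_{u,v}$ from $x_i$ to $x_j$ is a shortest path containing the three distinct edges $e_{i+1},e_{i+2},e_j$.
\end{proof}

\section{A $+(6+\eps)W$ spanner}\label{sec:main}

\paragraph{Construction.}
Let $t=\lceil(n/\eps)^{1/3}\rceil$ and start from $H=L$. Scan the pairs $u,v$ in any order in which $W_{u,v}$ is nondecreasing, and add $P_{u,v}$ to $H$ whenever
\begin{equation}\label{eq:bad}
d_H(u,v)>d_G(u,v)+(6+\eps)W_{u,v}.
\end{equation}

\paragraph{Analysis.}
If $H\supseteq L$ and \eqref{eq:bad} holds, then $P_{u,v}$ has $\ell\ge1$ missing edges. Using the centers of its pieces, set
\[
A=N(x_0),\qquad B=N(x_0)\cup N(x_3)\cup N(x_6)\cup\cdots,\qquad C=N(x_\ell).
\]
By Lemma~\ref{lem:stars}, $|A|=|C|=t$ and $|B|=t(\lfloor\ell/3\rfloor+1)\ge t\ell/3$. The next lemma adapts the triangle inequalities of \cite[Lemma 4]{EGN20} to these sets.

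\begin{lemma}\label{lem:triple}
Let $\eps\ge0$, let $H\supseteq L$ satisfy \eqref{eq:bad}, and write $W=W_{u,v}$. Let $H'$ be any subgraph of $G$ containing $L$ and $P_{u,v}$. Then for all $(a,b,c)\in A\times B\times C$:
\begin{enumerate}
\item $d_{H'}(a,b)\le d_G(a,b)+4W$ and $d_{H'}(b,c)\le d_G(b,c)+4W$;
\item $d_H(a,b)+d_H(b,c)>d_{H'}(a,b)+d_{H'}(b,c)+\eps W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b\in N(x_i)$. The edges $\{x_0,a\},\{x_i,b\},\{x_\ell,c\}$ lie in $L$ and weigh at most $W$. Walking along $P_{u,v}$ between them, and then applying the triangle inequality in $G$, we get
\begin{align*}
d_{H'}(a,b)&\le d_G(x_0,x_i)+2W\le d_G(a,b)+4W,\\
d_{H'}(b,c)&\le d_G(x_i,x_\ell)+2W\le d_G(b,c)+4W.
\end{align*}
This proves the first item, and shows that $d_{H'}(a,b)+d_{H'}(b,c)\le d_G(x_0,x_\ell)+4W$.

The pieces $Q_0$ and $Q_\ell$ lie in $H$, so the route $u,x_0,a,b,c,x_\ell,v$ gives
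\[
d_H(u,v)\le d_G(u,v)-d_G(x_0,x_\ell)+2W+d_H(a,b)+d_H(b,c).
\]
With \eqref{eq:bad}, this yields $d_H(a,b)+d_H(b,c)>d_G(x_0,x_\ell)+(4+\eps)W$, and the second item follows.
\end{proof}

\begin{theorem}\label{thm:main}
There is a deterministic polynomial time algorithm that, given an undirected weighted graph on $n$ vertices and $0<\eps\le1$, returns a $+(6+\eps)W$ spanner with $O(n^{4/3}/\eps^{1/3})$ edges. In particular, its size is $O(n^{4/3}/\eps)$.
\end{theorem}

\begin{proof}
The construction performs $O(n^2)$ shortest path computations, and each pair has the required stretch from the moment it has been scanned. To bound the size, define
\[
\Phi(H,W)=\sum_{(a,b)\in V\times V}\min\left\{\frac{d_H(a,b)-d_G(a,b)}{W},\ 5\right\}.
\]
We evaluate $\Phi$ at the current spanner $H$ and the value $W=W_{u,v}$ of the current pair. Both only grow during the scan, so no term of $\Phi$ ever increases. Also, $0\le\Phi\le5n^2$.

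Consider a step that adds a path with $\ell$ missing edges, and let $\delta(a,b)\ge0$ be the resulting drop in the term of $(a,b)$. We claim that
\[
\delta(a,b)+\delta(b,c)\ge\eps\qquad\text{for all }(a,b,c)\in A\times B\times C.
\]
By the first item of Lemma~\ref{lem:triple}, both terms are at most $4$ after the step. If one of them was $5$ before the step, it alone drops by at least $1\ge\eps$. Otherwise neither was capped, and the claim is the second item.

Sum the claim over the $t^2|B|$ triples. An ordered pair occurs at most $t$ times as $(a,b)$ and at most $t$ times as $(b,c)$. Hence $\Phi$ drops by
\begin{equation}\label{eq:sum}
\sum_{(a,b)\in V\times V}\delta(a,b)\ \ge\ \frac{\eps\,t^2|B|}{2t}\ \ge\ \frac{\eps\,t^2}{6}\cdot\ell,
\end{equation}
while $H$ gains at most $\ell$ edges. The total drop is at most $5n^2$, so the final spanner has at most
\[
nt+\frac{30n^2}{\eps t^2}=O\!\left(\frac{n^{4/3}}{\eps^{1/3}}\right)
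\]
edges.
\end{proof}

\section{A $+6W$ spanner}\label{sec:exact}

For $\eps=0$, Lemma~\ref{lem:triple} still says that many pairs are strictly closer in $L\cup P_{u,v}$ than in $H$, although perhaps only slightly. The following result lets us use such a purely ordinal gain. We state it for candidates of unit weight.

\begin{lemma}[{\cite[Theorem 1]{JMW20}}]\label{lem:jmw}
Suppose that each of $m$ voters ranks the subsets of a finite set of candidates, with ties allowed, and never ranks a set below one of its subsets. Then for every $K>0$ there is a set $S$ of at most $K$ candidates such that each nonempty set $S'$ is strictly preferred to $S$ by fewer than $32m|S'|/K$ voters.
\end{lemma}

\paragraph{Construction.}
Let $t=\lceil n^{1/3}\rceil$. The candidates are the missing edges, and the voters are the $n^2$ ordered pairs of vertices. Voter $(a,b)$ ranks sets $S$ by $d_{L\cup S}(a,b)$, preferring smaller values. (Preferences of this kind appear in the network design example of \cite{JMW20}.) Apply Lemma~\ref{lem:jmw} with $K=192n^2/t^2$ to obtain $S$, and let $H=L\cup S$.

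\begin{theorem}\label{thm:exact}
Every undirected weighted graph on $n$ vertices has a $+6W$ spanner with $O(n^{4/3})$ edges.
\end{theorem}

\begin{proof}
The graph $H$ has at most $nt+K=O(n^{4/3})$ edges. Suppose that $d_H(u,v)>d_G(u,v)+6W_{u,v}$ for some pair, and let $S'$ consist of the $\ell\ge1$ missing edges of $P_{u,v}$. Put $\delta(a,b)=1$ if voter $(a,b)$ strictly prefers $S'$ to $S$, and $\delta(a,b)=0$ otherwise. The second item of Lemma~\ref{lem:triple}, with $\eps=0$ and $H'=L\cup S'$, gives $\delta(a,b)+\delta(b,c)\ge1$ on $A\times B\times C$. Summing over triples as in \eqref{eq:sum}, we find that at least $t^2\ell/6=32n^2|S'|/K$ voters strictly prefer $S'$. This contradicts the choice of $S$.
\end{proof}

\end{document}
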